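\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[left=3cm,right=3cm,top=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\title{Fusion of spinors and implementers in all dimensions}
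\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a Dirac operator on a closed manifold of any dimension, and a hypersurface that cuts the manifold into two pieces. The Fock space is then a bimodule for the Clifford-von Neumann algebras of the pieces. In this article, we prove that these bimodules glue by Connes fusion: if two closed manifolds have a piece in common, then the fusion of their Fock spaces over the algebra of that piece is, up to parity, the Fock space of the manifold in which the piece is deleted. Metrics and gauge fields are arbitrary away from the cut. Our proof uses reflection positivity in place of the conformal symmetry available on the circle, and it yields a fusion product of implementers in every dimension. As an application we prove an index theorem. A finite group of symmetries of the cut acts on the algebra of a piece up to inner automorphisms, and the obstruction to an honest action is the second Chern class of an equivariant index.
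\end{abstract}

\tableofcontents

\section{Introduction}

In their work on elliptic cohomology, Stolz and Teichner \cite{ST04,ST05} propose that the state spaces of a quantum field theory are local in a strong sense. A piece of space should determine a von Neumann algebra, and cutting and pasting of space should correspond to Connes fusion of Hilbert spaces. Their basic example is the free fermion on the circle. Let $Y_1,Y_2,Y_3$ be three intervals with common end points, and let $\F_{ij}$ be the Fock space of spinors on the circle formed by $Y_i$ and $Y_j$. Then
\begin{equation}\label{eq:intro}
\F_{12}\boxtimes_{\A_2}\F_{23}\cong\F_{13},
\end{equation}
where $\A_2$ is the Clifford-von Neumann algebra of $Y_2$. This isomorphism is the origin of a good part of string geometry. Kristel and Waldorf constructed the corresponding fusion product on the group of implementers \cite{KW1}, and then on the spinor bundle on loop space \cite{KW2}. With Ludewig, they obtained from it a representation of the string 2-group \cite{KLW}. Bartels, Douglas, and Henriques established the analog of \eqref{eq:intro} for conformal nets \cite{BDH}.

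The proposal makes sense in every dimension, and gluing laws of this kind are expected there, see \cite{KS}. Ludewig and Roos \cite{LR} constructed the free fermion in all dimensions as a functorial field theory twisted by Clifford algebras, and Ludewig \cite{Lud} studied the gluing of Fock spaces with von Neumann algebras. In their setting, a $d$-dimensional space is closed and bounds a $(d+1)$-dimensional spacetime. As far as we know, \eqref{eq:intro} has not been proved for a space of dimension $d\geq2$ that is itself cut into pieces. Two tools of the one-dimensional theory are missing. There is no M\"obius group from which to compute the modular conjugation, as in \cite{Was} and \cite[Appendix B]{KW1}. Moreover, two manifolds that agree near the cut are in general not related by any diffeomorphism, and even non-constant gauge transformations fail to be implementable on a fixed Fock space.

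In the present paper, we prove \eqref{eq:intro} in all dimensions. We fix a closed $(d-1)$-manifold $\Sigma$, and consider compact manifolds $Y_i$ with boundary $\Sigma$, carrying Dirac operators that agree with a fixed product operator near the boundary. We call these \emph{caps}. Their topology, metrics, and gauge fields are otherwise unrelated. Each cap has a von Neumann algebra $\A_i$, and the Fock space $\F_{ij}$ of the closed manifold $Y_i\cup_\Sigma Y_j$ is an invertible $\A_i$-$\A_j$-bimodule. Our first result is that the Fock space of a double is the standard form of the algebra, with the reflection as modular conjugation (Theorem \ref{thm:double}). Our main result is Theorem \ref{thm:fusion}: the isomorphism \eqref{eq:intro} exists, up to a shift of the $\Z_2$-grading, and is unique up to a phase. We also obtain a fusion product of implementers (Proposition \ref{prop:implementers}), which for $d=1$ is the one of \cite{KW1}.

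The analytic preparations are collected in Section \ref{sec:spinors}. They concern the off-diagonal block $T$ of the polarization $D/|D|$ with respect to the cut. We show that $T$ is injective, that modulo trace class operators it depends only on the collar, and that it is positive on a double. The underlying techniques are well known. The first property is a Reeh-Schlieder argument, compare \cite{Str}. The second is a form of local quasi-equivalence, compare \cite{DH}. The third is reflection positivity, compare \cite{JR} and the invertible double of \cite[Chapter 9]{BW}. In Section \ref{sec:bimodules} we express the Connes fusion of two Fock bimodules through the polar decomposition of $T$, building on Araki's theory of quasi-free states \cite{Ara}. The phase of $T$ takes over the role that a diffeomorphism between intervals plays on the circle. In Section \ref{sec:fusion} we combine the two parts.

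In the last part of this paper, Section \ref{sec:symmetries}, we determine what becomes of the string class. Let a finite group $\Gamma$ act on $\Sigma$ and on a complex Dirac operator over it. The action need not extend to the cap $Y$. Nevertheless, it determines a homomorphism from $\Gamma$ to the outer automorphism group of the algebra of $Y$. Such a homomorphism has an obstruction class $[\omega]\in H^3(\Gamma,\U(1))\cong H^4(B\Gamma,\Z)$ in the sense of Connes and Jones \cite{Con,Jon}. In Theorem \ref{thm:index} we prove that
\begin{equation*}
[\omega]=\pm\big(c_2(W^+)-c_2(W^-)\big),
\end{equation*}
where $W^+-W^-$ is the equivariant index of the Dirac operator on $\Sigma$, and $W^\pm$ are assumed to have trivial determinant. For an interval, this is the fact that implementers realize the string 2-group, and we use that case as an input. The general formula is an analog, one codimension higher, of the index formula for the Hamiltonian anomaly \cite{CMM}. Extracting a 3-cocycle from a truncated symmetry is also a familiar idea for lattice systems \cite{EN}.

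We should say what is not achieved here. We treat the gluing of spaces, but not of spacetimes with corners, and we prove the index theorem for finite groups, but not for families. Our results do not settle the questions about the Dirac operator on loop space and Ricci curvature that motivate \cite{ST05,KW1}.

\section{Spinors on manifolds with boundary}\label{sec:spinors}

In this section we introduce the geometric setting and establish three properties of the polarization.

\subsection{Caps and their gluings}

A first order operator $D$ on a Euclidean vector bundle is of \emph{Dirac type} if $-D^2$ has the principal symbol of the Laplacian. Our operators are real and formally skew-adjoint. A complex self-adjoint Dirac operator is included by multiplying it with $i$ and passing to the underlying real bundle.

We fix a closed Riemannian manifold $\Sigma$ of dimension $d-1\geq0$, a Euclidean vector bundle over $\Sigma$, a symmetric involution $\sigma$ of that bundle, and a formally skew-adjoint differential operator $A$ on it. We assume that $\sigma A=-A\sigma$, and that
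\begin{equation}\label{eq:product}
\sigma\partial_t+A
\end{equation}
is of Dirac type on $\R\times\Sigma$. We write $W^\pm:=\ker A\cap\ker(\sigma\mp1)$.

\begin{definition}
A \emph{cap} is a compact Riemannian manifold $Y$ with boundary $\Sigma$, equipped with a Euclidean vector bundle, a formally skew-adjoint operator $D_Y$ of Dirac type, and a collar $[0,1]\times\Sigma$ on which metric and bundle are products and $D_Y$ is \eqref{eq:product}. We require that every connected component of $Y$ meets $\Sigma$. The real Hilbert space of square-integrable sections is denoted by $V_Y$.
\end{definition}

The main examples are compact spin manifolds with the Dirac operator twisted by a bundle with connection, all data being products near the boundary. In Section \ref{sec:symmetries} we need one further example, which has a second boundary.

\begin{example}\label{ex:cylinder}
Let $G:W^+\to W^-$ be an orthogonal isomorphism, and let $Z:=[0,2]\times\Sigma$ carry the operator \eqref{eq:product}. The operator $\sigma A$ is self-adjoint and anticommutes with $\sigma$. At $t=2$ we require sections to lie in the sum of the graph of $G$ and the positive spectral subspace of $\sigma A$. This is an elliptic boundary condition of Atiyah-Patodi-Singer type \cite{BB}. It is skew-adjoint, because $\sigma$ maps the prescribed subspace onto its orthogonal complement. We count $Z$ as a cap, with the condition at $t=2$ always imposed.
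\end{example}

On every cap we have Green's formula for $H^1$-sections,
\begin{equation}\label{eq:green}
\langle D_Yu,w\rangle+\langle u,D_Yw\rangle=-\int_\Sigma\langle\sigma u,w\rangle .
\end{equation}

For caps $Y_i$ and $Y_j$, we let $D_{ij}$ be the operator $D_{Y_i}\oplus(-D_{Y_j})$ on $V_i\oplus V_j$, defined on pairs $(u_i,u_j)$ of $H^1$-sections with $u_j=\sigma u_i$ along $\Sigma$. On the collar of $Y_j$, replacing $t$ by $-t$ and $u_j$ by $\sigma u_j$ turns $-D_{Y_j}$ into \eqref{eq:product}. Thus $D_{ij}$ is a smooth operator of Dirac type on $Y_{ij}:=Y_i\cup_\Sigma Y_j$. It is skew-adjoint, with discrete spectrum and polynomially bounded counting function.

We call the pair $(Y_i,Y_j)$ \emph{even} if $\ker D_{ij}$ has even dimension. This is automatic for complex operators. For an even pair we choose an orthogonal complex structure $\J_{ij}$ on $V_i\oplus V_j$ that equals $D_{ij}/|D_{ij}|$ on the orthogonal complement of the kernel. We write it in block form as
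\begin{equation}\label{eq:blocks}
\J_{ij}=\begin{pmatrix}K_{ij}&-T_{ij}\\ T_{ij}^*&-K_{ij}'\end{pmatrix}.
\end{equation}

\begin{example}\label{ex:circle}
Let $Y$ be an interval with $D_Y=d/dx$ on a trivial bundle. Then $\sigma=1$ at one end and $\sigma=-1$ at the other. The double of $Y$ is therefore the circle with anti-periodic spinors, and \eqref{eq:blocks} is the Hardy polarization used in \cite{KW1}.
\end{example}

\subsection{Unique continuation and reflection positivity}

Solutions of an equation of Dirac type have the unique continuation property: on a connected manifold, a solution that vanishes on a non-empty open set vanishes identically \cite[Chapter 8]{BW}.

\begin{lemma}\label{lem:injective}
For every even pair, $T_{ij}$ is injective and has dense range.
\end{lemma}

\begin{proof}
Let $T_{ij}x=0$. In the complexification, $f:=(1+i\J_{ij})(0,x)$ vanishes on $Y_i$ and satisfies $i\J_{ij}f=f$. Hence $f$ lies in the non-negative spectral subspace of $iD_{ij}$. Therefore $v(s):=e^{-s\,iD_{ij}}f$ is defined and continuous in $L^2$ for $s\geq0$, and solves $(\partial_s+iD_{ij})v=0$ for $s>0$.

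Since $v(0)$ vanishes on $Y_i$, extending $v$ by zero for $s<0$ gives a weak solution on $\R\times\operatorname{int}Y_i$. It is smooth by elliptic regularity, and zero by unique continuation. Every component of $Y_{ij}$ meets $Y_i$, so a second application of unique continuation gives $v(s)=0$ on $Y_{ij}$ for $s>0$. Thus $f=0$, and so its real part $(0,x)$ is zero. Exchanging the two caps shows that $T_{ij}^*$ is injective.
\end{proof}

\begin{proposition}\label{prop:positive}
For every cap $Y_i$, the operator $D_{ii}$ is invertible. Moreover, $K_{ii}=K_{ii}'$ and $T_{ii}=(1+K_{ii}^2)^{1/2}$.
\end{proposition}

\begin{proof}
We write $D:=D_{ii}$ and $Y:=Y_i$. Let $p\in\R$, and suppose that $(p+D)(u_1,u_2)=(0,f)$. This means that $(p+D_Y)u_1=0$ and $(p-D_Y)u_2=f$, with $u_2=\sigma u_1$ along $\Sigma$. By \eqref{eq:green},
\begin{equation}\label{eq:rp}
\langle f,u_1\rangle=\langle u_2,(p+D_Y)u_1\rangle+\int_\Sigma\langle\sigma u_2,u_1\rangle=\int_\Sigma|u_1|^2 .
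\end{equation}
For $p=0$ and $f=0$, we see that $u_1$ and $u_2$ vanish along $\Sigma$. Then $(u_1,0)$ and $(0,u_2)$ lie in $\ker D$, and are zero by unique continuation. This proves invertibility.

The exchange of the two summands preserves the domain of $D$ and anticommutes with $D$. Hence it anticommutes with $\J_{ii}$, which gives $K_{ii}=K_{ii}'$ and $T_{ii}=T_{ii}^*$. From $\J_{ii}^2=-1$ we obtain $T_{ii}^2=1+K_{ii}^2$.

It remains to show that $T_{ii}\geq0$. By the spectral theorem,
\begin{equation*}
\J_{ii}=-\frac1\pi\int_0^\infty\big((p+D)^{-1}+(-p+D)^{-1}\big)\,dp
\end{equation*}
in the weak sense. Equation \eqref{eq:rp} says that $\langle(f,0),(p+D)^{-1}(0,f)\rangle\geq0$ for all real $p$. Thus $\langle f,T_{ii}f\rangle=-\langle(f,0),\J_{ii}(0,f)\rangle\geq0$.
\end{proof}

From now on we abbreviate $K_i:=K_{ii}$ and $T_i:=T_{ii}$.

\subsection{Locality}

We denote by $c_{ij}:V_j\to V_i$ the operator that restricts a section to the part $[0,\frac12]\times\Sigma$ of the collar of $Y_j$, transfers it to the collar of $Y_i$, and extends it by zero.

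\begin{lemma}\label{lem:local}
Whenever the pairs involved are even, the following operators are of trace class:
\begin{equation*}
K_{ij}-K_i,\qquad K_{ij}'-K_j,\qquad T_{ik}-T_{ij}c_{jk},\qquad T_{ik}-c_{ij}T_{jk}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\varphi$ be an even Schwartz function of integral one whose Fourier transform is supported in $(-\frac12,\frac12)$, and put $f:=\sgn*\varphi$. The function $\sgn-f$ is bounded and decays rapidly. Since the counting function of $D_{ij}$ is polynomially bounded, $i\J_{ij}-f(iD_{ij})$ is of trace class.

Let $\tau$ be the function on $Y_{ij}$ that equals $t$ on the collar of $Y_i$, equals $-t$ on the collar of $Y_j$, and is $\pm1$ on the remaining parts. Multiplication by $\tau$ preserves the domain of $D_{ij}$, and $\|[D_{ij},\tau]\|\leq1$. By the usual energy estimate, $e^{sD_{ij}}$ moves supports by at most $|s|$, as measured by $\tau$. The Fourier transform of $f$ is supported in $(-\frac12,\frac12)$. This has two consequences, see \cite[Section 10.3]{HR}:
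\begin{enumerate}[(i)]
\item If $x$ is supported in $\{\tau\leq-\frac12\}$, then $f(iD_{ij})x$ vanishes on $Y_i$.
\item If $x$ is supported in $\{\tau\geq-\frac12\}$, then $f(iD_{ij})x$ is supported in $Y_i$ and the collar of $Y_j$, and it does not depend on the cap $Y_j$.
\end{enumerate}
Applying (ii) to $x\in V_i$ settles the first operator. For $x\in V_k$, it follows from (i) and (ii) that $f(iD_{ik})(0,x)$ and $f(iD_{ij})(0,c_{jk}x)$ agree on $Y_i$. This settles the third operator.

Finally, exchanging the summands turns $D_{ij}$ into $-D_{ji}$. Hence $K_{ij}'-K_{ji}$ and $T_{ij}^*-T_{ji}$ have finite rank. Since $c_{ji}^*=c_{ij}$, the second and fourth claims follow from the first and third.
\end{proof}

\section{Fock spaces as bimodules}\label{sec:bimodules}

This section is purely operator-algebraic. We begin by fixing conventions, and then compute the Connes fusion of two Fock spaces.

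\subsection{Fock spaces}

For a real Hilbert space $V$, the Clifford C$^*$-algebra $\Cl(V)$ is generated by self-adjoint elements $v\in V$ with $v^2=\|v\|^2$. An orthogonal isomorphism $g$ induces a Bogoliubov isomorphism $\theta_g$ of Clifford algebras. An orthogonal complex structure $\J$ on $V$ determines an irreducible representation $\pi$ on a Fock space $\F_\J$, with vacuum $\Omega$ and grading involution $\eps$. We normalize it by
\begin{equation}\label{eq:twopoint}
\langle\pi(x)\Omega,\pi(y)\Omega\rangle=\langle x,(1+i\J)y\rangle,\qquad x,y\in V\otimes\C,
\end{equation}
where inner products are anti-linear in the first argument. We write $\Pi\F_\J$ for the same representation with grading $-\eps$.

For bounded operators, $a\equiv b$ will mean that $a-b$ is Hilbert-Schmidt. We need the following standard results.
\begin{enumerate}[(F1)]
\item The representations $\F_\J$ and $\F_{\J'}$ are unitarily equivalent if and only if $\J\equiv\J'$. The equivalence is then unique up to a phase, and it is either even or odd \cite{Ara,PR}. Accordingly, an orthogonal map $g:V\to V'$ is implemented by a unitary $\F_\J\to\F_{\J'}$ if and only if $g\J g^{-1}\equiv\J'$.
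\item If $a,b\geq0$ and $a-b$ is of trace class, then $a^{1/2}\equiv b^{1/2}$ \cite[Lemma 4.1]{PSt}.
\end{enumerate}

Now let $V=V_1\oplus V_2$. For $v\in V_1$ and $w\in V_2$ we put
\begin{equation}\label{eq:actions}
\ell(v):=\pi(v,0),\qquad r(w):=i\,\pi(0,w)\,\eps .
\end{equation}
The operator $r(w)$ is self-adjoint, squares to $\|w\|^2$, and commutes with $\ell(v)$. Thus $\F_\J$ is a graded $\Cl(V_1)$-$\Cl(V_2)$-bimodule, with $w$ acting on the right by $r(w)$. An even unitary is a map of bimodules if and only if it is $\Cl(V)$-linear.

\subsection{Standard forms}

We call a skew-adjoint contraction $K$ on $V$ \emph{faithful} if $T:=(1+K^2)^{1/2}$ is injective. In this case we consider the complex structure
\begin{equation*}
\J(K):=\begin{pmatrix}K&-T\\ T&-K\end{pmatrix}
\end{equation*}
on $V\oplus V$, and the von Neumann algebra $\A_K$ generated by $\ell(V)$ on $\F_{\J(K)}$. The modular theory of this algebra is known \cite{Ara,BJL}:
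\begin{enumerate}[(F3)]
\item The vacuum is cyclic and separating for $\A_K$. With $h:=iK$, the modular operator satisfies
\begin{equation*}
\Delta^{1/2}\pi(y,0)\Omega=\pi(y',0)\Omega,\qquad y':=\Big(\frac{1-h}{1+h}\Big)^{1/2}y,
\end{equation*}
for all $y$ in a spectral subspace of $h$ belonging to a compact subset of $(-1,1)$.
\end{enumerate}

We write $L^2(\A)$ for the standard form of a von Neumann algebra $\A$, see \cite{Haa}. It is a bimodule with right action $\xi\cdot a=Ja^*J\xi$, where $J$ is the modular conjugation. Every isomorphism $\theta:\A\to\A'$ has a canonical implementation $L^2(\theta):L^2(\A)\to L^2(\A')$, which is functorial in $\theta$. If $\A$ is graded, we grade $L^2(\A)$ by the canonical implementation of the grading automorphism.

\begin{lemma}\label{lem:standard}
If $K$ is faithful, then $J\ell(y)J=r(y)$ for all $y\in V$. Thus $\F_{\J(K)}=L^2(\A_K)$ as a graded bimodule.
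\end{lemma}

\begin{proof}
For $y$ as in (F3) we have $(1+h)y'=Ty$ and $Ty'=(1-h)y$. Hence
\begin{equation*}
(1+i\J(K))\begin{pmatrix}y'\\-iy\end{pmatrix}=\begin{pmatrix}(1+h)y'-Ty\\ iTy'-i(1-h)y\end{pmatrix}=0 .
\end{equation*}
By \eqref{eq:twopoint} this gives $\Delta^{1/2}\pi(y,0)\Omega=i\pi(0,y)\Omega$. The left-hand side equals $J\pi(\bar y,0)\Omega$, so both sides are continuous in $y$. The vectors $y$ considered are dense, because $K$ is faithful. Therefore $J\ell(y)J\Omega=r(y)\Omega$ for all real $y$. Both $J\ell(y)J$ and $r(y)$ commute with $\A_K$, and $\Omega$ is cyclic, so they are equal. Finally, $\eps$ implements the grading automorphism and fixes $\Omega$. It is therefore the canonical implementation.
\end{proof}

\begin{lemma}\label{lem:compare}
Suppose that $K$ and $K'$ are faithful, and that $K-K'$ is of trace class. Then the identity of $\Cl(V)$ extends to an isomorphism $\A_K\cong\A_{K'}$.
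\end{lemma}

\begin{proof}
By (F2) we have $(1+K^2)^{1/2}\equiv(1+K'^2)^{1/2}$, and hence $\J(K)\equiv\J(K')$. Now apply (F1).
\end{proof}

We use this isomorphism and its canonical implementation to identify the two algebras and their standard forms.

\subsection{Fusion of Fock bimodules}

We say that a complex structure
\begin{equation}\label{eq:general}
\J=\begin{pmatrix}K&-T\\ T^*&-K'\end{pmatrix}
\end{equation}
on $V_1\oplus V_2$ is in \emph{general position} if $T$ is injective with dense range. In the polar decomposition $T=u|T|$, the \emph{phase} $u:V_2\to V_1$ is then an orthogonal isomorphism.

\begin{lemma}\label{lem:polar}
Let $\J$ be in general position. Then $K$ and $K'$ are faithful, and
\begin{equation*}
K=uK'u^{-1},\qquad T=u(1+K'^2)^{1/2}=(1+K^2)^{1/2}u .
\end{equation*}
The Fock space $\F_\J$ is an invertible $\A_K$-$\A_{K'}$-bimodule. It is isomorphic to $L^2(\A_{K'})$, with $v\in V_1$ acting on the left as $u^{-1}v$.
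\end{lemma}

\begin{proof}
The equation $\J^2=-1$ says that $T^*T=1+K'^2$, $TT^*=1+K^2$, and $KT=TK'$. So $K$ and $K'$ are faithful, and $|T|$ commutes with $K'$. It follows that $Ku|T|=uK'|T|$, and hence $Ku=uK'$. This proves the formulas. They show that
\begin{equation*}
\J=(u\oplus1)\,\J(K')\,(u\oplus1)^{-1}.
\end{equation*}
Thus $u\oplus1$ induces an even unitary $\F_{\J(K')}\to\F_\J$, and $\theta_u$ extends to an isomorphism $\A_{K'}\to\A_K$. The remaining claims follow from Lemma \ref{lem:standard}.
\end{proof}

The only property of Connes fusion that we need, besides functoriality, is that $L^2(\A)$ is a unit for it; see, e.g., \cite[Appendix A]{BDH}. Explicitly, there is a natural isomorphism $L^2(\A)\boxtimes_\A H\cong H$ for every $\A$-module $H$, compatible with all further module structures and with gradings.

\begin{proposition}\label{prop:abstract}
Let $\J$ on $V_1\oplus V_2$ and $\J^\sharp$ on $V_2\oplus V_3$ be in general position. Suppose that the upper left block of $\J^\sharp$ differs from the operator $K'$ of \eqref{eq:general} by a trace class operator. Then there is an isomorphism of graded bimodules
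\begin{equation*}
\F_\J\boxtimes_{\A_{K'}}\F_{\J^\sharp}\cong\F_{\J''},\qquad \J'':=(u\oplus1)\,\J^\sharp\,(u\oplus1)^{-1},
\end{equation*}
where $u$ is the phase of $\J$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:compare} and \ref{lem:polar}, $\F_{\J^\sharp}$ is a left module for $\A_{K'}$, so the fusion is defined. By Lemma \ref{lem:polar} and the unit property, it is isomorphic to $\F_{\J^\sharp}$, with $v\in V_1$ acting as $u^{-1}v$. This is the Fock space of $\J''$.
\end{proof}

\section{Fusion in all dimensions}\label{sec:fusion}

In this section we apply the results of Section \ref{sec:bimodules} to the polarizations of Section \ref{sec:spinors}. We write $\F_{ij}$ for the Fock space of $\J_{ij}$.

\subsection{The algebra of a cap}

By Lemma \ref{lem:injective}, every $\J_{ij}$ is in general position. In particular, $K_i$ is faithful. We define the \emph{Clifford-von Neumann algebra} of the cap $Y_i$ as $\A_i:=\A_{K_i}$.

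\begin{theorem}\label{thm:double}
For every cap $Y_i$, the Fock space $\F_{ii}$ of the double is the standard form of $\A_i$. The vacuum is cyclic and separating, and its modular conjugation is the reflection in $\Sigma$, in the sense that
\begin{equation*}
J\,\pi(v,0)\,J=i\,\pi(0,v)\,\eps,\qquad v\in V_i .
\end{equation*}
For every even pair, $\F_{ij}$ is an invertible graded $\A_i$-$\A_j$-bimodule.
\end{theorem}

\begin{proof}
Proposition \ref{prop:positive} says that $\J_{ii}=\J(K_i)$, so the first part follows from (F3) and Lemma \ref{lem:standard}. By Lemma \ref{lem:polar}, $\F_{ij}$ is an invertible bimodule for the algebras of $K_{ij}$ and $K_{ij}'$. By Lemmas \ref{lem:local} and \ref{lem:compare}, these are $\A_i$ and $\A_j$.
\end{proof}

We denote by $u_{ij}:V_j\to V_i$ the phase of $T_{ij}$. It is a non-local operator between sections over two unrelated manifolds. The next lemma says that it nevertheless behaves like an isomorphism of caps, up to Hilbert-Schmidt operators.

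\begin{lemma}\label{lem:phase}
For every even pair we have
\begin{equation*}
u_{ij}K_j\equiv K_iu_{ij}\qquad\text{and}\qquad u_{ij}T_j\equiv T_{ij}\equiv T_iu_{ij}.
\end{equation*}
\end{lemma}

\begin{proof}
Lemma \ref{lem:polar} gives $u_{ij}K_{ij}'=K_{ij}u_{ij}$, and
\begin{equation*}
T_{ij}=u_{ij}(1+K_{ij}'^2)^{1/2}=(1+K_{ij}^2)^{1/2}u_{ij}.
\end{equation*}
By Lemma \ref{lem:local} and (F2), we may replace $K_{ij}$ by $K_i$ and $K_{ij}'$ by $K_j$ in these formulas, modulo Hilbert-Schmidt operators. By Proposition \ref{prop:positive}, the square roots then become $T_j$ and $T_i$.
\end{proof}

\subsection{Fusion of Fock spaces}

We can now prove the main result.

\begin{theorem}\label{thm:fusion}
Let $Y_1,Y_2,Y_3$ be caps such that the pairs $(Y_1,Y_2)$, $(Y_2,Y_3)$, and $(Y_1,Y_3)$ are even. Then there is a unique $\nu\in\Z_2$ for which there exists a unitary isomorphism
\begin{equation*}
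\F_{12}\boxtimes_{\A_2}\F_{23}\cong\Pi^\nu\F_{13}
\end{equation*}
of graded $\A_1$-$\A_3$-bimodules. The isomorphism is unique up to a phase.
\end{theorem}

\begin{proof}
Put $u:=u_{12}$. By Lemma \ref{lem:local}, Proposition \ref{prop:abstract} applies. It identifies the left-hand side with the Fock space of
\begin{equation*}
\J''=\begin{pmatrix}uK_{23}u^{-1}&-uT_{23}\\ T_{23}^*u^{-1}&-K_{23}'\end{pmatrix}.
\end{equation*}
We compare $\J''$ with $\J_{13}$ block by block, using Lemmas \ref{lem:local} and \ref{lem:phase}:
\begin{align*}
uK_{23}u^{-1}&\equiv uK_2u^{-1}\equiv K_1\equiv K_{13},\\
K_{23}'&\equiv K_3\equiv K_{13}',\\
uT_{23}&\equiv uT_2c_{23}\equiv T_{12}c_{23}\equiv T_{13}.
\end{align*}
Hence $\J''\equiv\J_{13}$. By (F1), there is a $\Cl(V_1\oplus V_3)$-linear unitary $\F_{\J''}\to\F_{13}$. It is unique up to a phase and has a parity $\nu$. As a map to $\Pi^\nu\F_{13}$ it is even, so it intertwines the actions \eqref{eq:actions}, and therefore also their weak closures. Conversely, every isomorphism of graded bimodules is even and Clifford linear. This gives both uniqueness statements.
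\end{proof}

\begin{remark}
The shift $\nu$ cannot be omitted. If $\ker D_{13}\neq0$, then changing the orientation of the complex structure on this kernel changes $\nu$. If $Y_1=Y_2$, then Theorem \ref{thm:double} shows that $\nu=0$ and that the isomorphism is canonical, provided we choose $\J_{13}=\J_{23}$.
\end{remark}

\subsection{Fusion of implementers}

Let $Y$ and $Y'$ be caps, not necessarily for the same $\Sigma$. We write $\A,\A'$ for their algebras and $\F,\F'$ for the Fock spaces of their doubles. If $\theta_g$ extends to an isomorphism $\A\to\A'$, we put $\rho(g):=L^2(\theta_g)$. By Theorem \ref{thm:double}, this is an even unitary $\F\to\F'$ that implements $g\oplus g$. The same theorem gives canonical identifications $\F\boxtimes_\A\F=\F$ and $\F'\boxtimes_{\A'}\F'=\F'$.

\begin{proposition}\label{prop:implementers}
Let $g_1,g_2,g_3:V_Y\to V_{Y'}$ be orthogonal isomorphisms. Let $U_{12},U_{23}:\F\to\F'$ be even implementers of $g_1\oplus g_2$ and $g_2\oplus g_3$. Then $U_{12}\boxtimes U_{23}$ is defined, implements $g_1\oplus g_3$, and is given by
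\begin{equation}\label{eq:formula}
U_{12}\boxtimes U_{23}=U_{12}\,\rho(g_2)^*\,U_{23}.
\end{equation}
This product is associative, and it is multiplicative with respect to composition of implementers.
\end{proposition}

\begin{proof}
Conjugation by $U_{23}$ extends $\theta_{g_2}$ to an isomorphism $\A\to\A'$. Since $U_{12}$ is even, it intertwines the right actions along the same isomorphism. So the fusion is defined.

The operator $a:=U_{12}\rho(g_2)^*$ is even and implements $g_1g_2^{-1}\oplus1$. It commutes with the right action, and hence lies in $\A'$. By naturality of the unit isomorphism, $\rho(g_2)\boxtimes U_{23}=U_{23}$. Therefore $U_{12}\boxtimes U_{23}=aU_{23}$, which is \eqref{eq:formula}. The formula shows that the product implements $g_1\oplus g_3$ and is associative. Multiplicativity is the functoriality of Connes fusion.
\end{proof}

In the situation of Example \ref{ex:circle}, $\rho$ is the fusion factorization of \cite{KW1}, and \eqref{eq:formula} is the fusion product defined there. Its relation to Connes fusion was observed in that case in \cite{KW2}.

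\section{Symmetries and string classes}\label{sec:symmetries}

In this section all bundles are Hermitian, and $\sigma$, $A$, and the operators $D_Y$ are complex linear. We write $I$ for multiplication by $i$ on the bundles, and choose $\J_{ij}=I$ on $\ker D_{ij}$. Then every pair is even, and all operators $K_{ij}$, $T_{ij}$, $u_{ij}$ are complex linear. The vacuum states are gauge-invariant, so the algebras $\A_i$ are factors \cite{PSt}.

An implementable unitary of $V_i\oplus V_i$ has an \emph{index}, namely the Fredholm index of its compression to $\ker(\J_{ii}-I)$. The index is additive, is invariant under conjugation by implementable unitaries, and reduces modulo two to the parity of the implementers \cite{Ara,PS}.

We let a finite group $\Gamma$ act on $\Sigma$ by isometries and on the bundle by unitary maps that commute with $\sigma$ and $A$. We do not assume that the action extends to any cap. The virtual representation $W^+-W^-$ is the equivariant index of $A$.

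\subsection{The obstruction class}

We fix a cap $Y$, and drop it from the notation $V$, $K$, $T$, $\A$. For $\gamma\in\Gamma$, let $\gamma_c$ be the operator on $V$ that restricts a section to $[0,\frac12]\times\Sigma$, applies $\gamma$, and extends by zero. Then $\gamma_c\delta_c=(\gamma\delta)_c$.

Let $Y^\gamma$ be the cap obtained from $Y$ by twisting the collar identification with $\gamma$, in such a way that $c_{Y^\gamma Y}=\gamma_c$. Since $\gamma$ commutes with $\sigma$, the doubles of $Y^\gamma$ and $Y$ have the same operator. Lemma \ref{lem:local} therefore gives
\begin{equation}\label{eq:gamma}
\gamma_cT\equiv T_{Y^\gamma Y}\equiv T\gamma_c,\qquad\text{and in particular}\qquad 1_cT\equiv T .
\end{equation}

\begin{definition}
A \emph{lift} of $\gamma$ is a unitary $u$ of $V$ such that
\begin{equation*}
uK\equiv Ku,\qquad uT\equiv Tu,\qquad uT\equiv\gamma_cT .
\end{equation*}
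\end{definition}

The first two conditions say that $u\oplus u$ is implementable, so that $\theta_u$ extends to an automorphism of $\A$. By Lemma \ref{lem:phase} and \eqref{eq:gamma}, the phase $u_{Y^\gamma Y}$ is a lift of $\gamma$. By Lemma \ref{lem:polar}, its automorphism describes the Fock bimodule of the twisted double $Y^\gamma\cup_\Sigma Y$.

Lifts can be multiplied and inverted. Indeed, if $u$ lifts $\gamma$ and $u'$ lifts $\delta$, then \eqref{eq:gamma} gives
\begin{align*}
uu'T&\equiv uT\delta_c\equiv\gamma_cT\delta_c\equiv(\gamma\delta)_cT,\\
u(\gamma^{-1})_cT&\equiv uT(\gamma^{-1})_c\equiv\gamma_cT(\gamma^{-1})_c\equiv T .
\end{align*}
The lifts of the identity are the unitaries $g$ with $gK\equiv Kg$ and $gT\equiv T$. These are precisely the unitaries for which $g\oplus1$ is implementable. For them we put $\ind(g):=\ind(g\oplus1)$. If $\ind(g)=0$, then the implementers of $g\oplus1$ are even and commute with the right action. By Theorem \ref{thm:double}, they lie in $\A$.

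We call a system $(u_\gamma)_{\gamma\in\Gamma}$ of lifts \emph{normalized} if all the unitaries
\begin{equation*}
g_{\gamma,\delta}:=u_\gamma u_\delta u_{\gamma\delta}^{-1}
\end{equation*}
have index zero. Given such a system, we put $\alpha_\gamma:=\theta_{u_\gamma}$, and choose implementers $U_{\gamma,\delta}\in\A$ of $g_{\gamma,\delta}\oplus1$. Then $\alpha_\gamma\alpha_\delta=\operatorname{Ad}(U_{\gamma,\delta})\,\alpha_{\gamma\delta}$, so $\alpha$ is a homomorphism to the outer automorphism group of $\A$. Its obstruction cocycle $\omega:\Gamma^3\to\U(1)$ is defined by
\begin{equation}\label{eq:omega}
\alpha_\gamma(U_{\delta,\eta})\,U_{\gamma,\delta\eta}=\omega(\gamma,\delta,\eta)\,U_{\gamma,\delta}\,U_{\gamma\delta,\eta}.
\end{equation}
The class $[\omega]\in H^3(\Gamma,\U(1))$ depends only on this homomorphism, and it vanishes if the homomorphism lifts to an action on $\A$, see \cite{Con,Jon}.

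\begin{lemma}\label{lem:independent}
If a normalized system of lifts exists for one cap, then one exists for every cap. The class $[\omega]$ depends neither on the normalized system nor on the cap.
\end{lemma}

\begin{proof}
Let $(u_\gamma)$ and $(n_\gamma u_\gamma)$ be normalized systems for the same cap. Then each $n_\gamma$ is a lift of the identity, and $\gamma\mapsto\ind(n_\gamma)$ is a homomorphism $\Gamma\to\Z$. It is zero because $\Gamma$ is finite. So the automorphisms $\theta_{n_\gamma}$ are inner, and both systems give the same homomorphism to the outer automorphism group.

Now let $Y_1$ and $Y_2$ be caps, and put $w:=u_{12}$ and $c:=c_{12}$. Lemmas \ref{lem:local} and \ref{lem:phase} give
\begin{equation*}
wK_2\equiv K_1w,\qquad wT_2\equiv cT_2\equiv T_1w .
\end{equation*}
In particular, $w\oplus w$ is implemented by a unitary $\F_{22}\to\F_{11}$. Let $u$ be a lift of $\gamma$ for $Y_2$. Using \eqref{eq:gamma} and $c\gamma_c=\gamma_cc$, we compute
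\begin{equation*}
wuw^{-1}T_1w\equiv wuT_2\equiv wT_2\gamma_c\equiv cT_2\gamma_c\equiv\gamma_ccT_2\equiv\gamma_cT_1w .
\end{equation*}
Thus $wuw^{-1}$ is a lift of $\gamma$ for $Y_1$. Conjugation by $w$ preserves indices, so it carries normalized systems to normalized systems. Conjugation by the implementer of $w\oplus w$ carries \eqref{eq:omega} for $Y_2$ to \eqref{eq:omega} for $Y_1$, with the same $\omega$.
\end{proof}

\subsection{The string class on the circle}

We recall the one-dimensional input. Let $N\geq2$. Smooth loops in $\SU(N)$ act on anti-periodic spinors with values in $\C^N$. They are implementable and have index zero. Their implementers form the basic central extension of the loop group, and implementers of loops with disjoint supports commute \cite{PS,Was,KW1}.

Let $\varrho:\Gamma\to\SU(N)$ be a representation, and fix an oriented arc in the circle. For each $\gamma$, choose a loop $\beta_\gamma$ that equals $1$ near the initial point of the arc and $\varrho(\gamma)$ near its end point. Let $\alpha_\gamma$ be conjugation by an implementer of $\beta_\gamma$. Let $U_{\gamma,\delta}$ implement the loop that equals $\beta_\gamma\beta_\delta\beta_{\gamma\delta}^{-1}$ on the arc and $1$ elsewhere. Then \eqref{eq:omega} defines a cocycle $\omega_\varrho$. It is the pullback along $\varrho$ of the Postnikov invariant of the loop group model of the string 2-group, and this invariant is a generator of $H^4(B\SU(N),\Z)$. In other words, we have the following result \cite{BM,BCSS,KLW}.

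\begin{proposition}\label{prop:circle}
Under the isomorphism $H^3(\Gamma,\U(1))\cong H^4(B\Gamma,\Z)$, we have $[\omega_\varrho]=\pm c_2(\varrho)$. The sign depends only on conventions and on the orientation of the arc. Reversing the arc inverts the central extension, and so changes the sign.
\end{proposition}

\subsection{The index theorem}

\begin{theorem}\label{thm:index}
Let $Y$ be a cap with $\partial Y=\Sigma$, and suppose that $\Gamma$ acts on $W^+$ and $W^-$ with trivial determinant. Then normalized systems of lifts exist, and the obstruction of the resulting homomorphism from $\Gamma$ to the outer automorphism group of $\A_Y$ is
\begin{equation*}
[\omega]=\pm\big(c_2(W^+)-c_2(W^-)\big)\in H^4(B\Gamma,\Z).
\end{equation*}
The sign depends only on conventions.
\end{theorem}

\begin{proof}
Since $\Sigma$ bounds $Y$, cobordism invariance of the index \cite[Chapter 21]{BW} gives $\dim W^+=\dim W^-=:N$. We choose a unitary $G:W^+\to W^-$, which need not be equivariant, and form the cap $Z$ of Example \ref{ex:cylinder}. By Lemma \ref{lem:independent}, it suffices to prove the theorem for $Z$.

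We decompose $V_Z=V'\oplus V^0$, where $V^0:=L^2([0,2],\ker A)$. The operator and the boundary condition respect this decomposition, and hence so do $K$ and $T$. On $V'$, the boundary condition is given by the positive spectral subspace of $\sigma A$, which is $\Gamma$-invariant. So $\Gamma$ acts on all of $V'$, and this action commutes with $K$ and $T$.

On $V^0$ the operator is $\sigma\partial_t$. We unfold it as follows. A section with components $v^\pm$ in $W^\pm$ is identified with the function on $[-2,2]$ given by
\begin{equation*}
x\longmapsto\begin{cases}v^+(x+2),&x\leq0,\\ G^{-1}v^-(2-x),&x\geq0.\end{cases}
\end{equation*}
The operator becomes $d/dx$, and the boundary condition becomes continuity at $x=0$. The collar is the set $1\leq|x|\leq2$. We are thus in the situation of Example \ref{ex:circle}, with values in $W^+\cong\C^N$. On the left part of the collar, $\Gamma$ acts by its representation $\varrho^+$ on $W^+$. On the right part, it acts by the representation $\varrho^-$ obtained from $W^-$ by conjugation with $G$.

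For each $\gamma$, we choose smooth maps $\beta_\gamma^\pm:[-2,2]\to\SU(N)$ such that
\begin{itemize}
\item $\beta_\gamma^+=\varrho^+(\gamma)$ on $[-2,-\frac34]$ and $\beta_\gamma^+=1$ on $[-\frac14,2]$;
\item $\beta_\gamma^-=\varrho^-(\gamma)$ on $[\frac34,2]$ and $\beta_\gamma^-=1$ on $[-2,\frac14]$.
\end{itemize}
We define $u_\gamma:=\gamma\oplus\beta_\gamma^+\beta_\gamma^-$ on $V'\oplus V^0$. The double of $\beta_\gamma^+\beta_\gamma^-$ is a smooth loop, so $u_\gamma\oplus u_\gamma$ is implementable. On the collar, $u_\gamma$ agrees with $\gamma$. Hence $\gamma_c=u_\gamma1_c$, and $\gamma_cT\equiv u_\gamma T$ by \eqref{eq:gamma}. So $u_\gamma$ is a lift of $\gamma$.

The unitary $g_{\gamma,\delta}$ is the identity on $V'$. On $V^0$ it is the product of two loops $g_{\gamma,\delta}^\pm$ in $\SU(N)$, supported in $(-1,0)$ and in $(0,1)$, respectively. It has index zero, so the system is normalized.

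The Fock space of the double of $Z$ is the graded tensor product of the Fock spaces of $V'\oplus V'$ and $V^0\oplus V^0$. We may take $U_{\gamma,\delta}=1\otimes U_{\gamma,\delta}^+U_{\gamma,\delta}^-$, where $U_{\gamma,\delta}^\pm$ implements $g_{\gamma,\delta}^\pm$. On such elements, $\alpha_\gamma$ is conjugation by implementers of the doubles of $\beta_\gamma^+$ and $\beta_\gamma^-$. Every loop labelled $+$ has support disjoint from every loop labelled $-$, so their implementers commute. It follows that \eqref{eq:omega} factors as
\begin{equation*}
\omega=\omega_{\varrho^+}\cdot\omega_{\varrho^-}.
\end{equation*}
Here $\omega_{\varrho^+}$ is formed with the arc from $0$ to $-1$, and $\omega_{\varrho^-}$ with the arc from $0$ to $1$. The two arcs have opposite orientations, so Proposition \ref{prop:circle} gives the claim. If $N\leq1$, then all $\beta_\gamma^\pm$ are trivial, and both sides of the formula vanish.
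\end{proof}

\begin{example}
We consider a Weyl fermion in a three-dimensional ball, with monopole fluxes through the boundary. Let $\Sigma=S^2$, let $\sigma$ be the chirality, and let $A$ be $i$ times the Dirac operator twisted by the $\SU(2)$-equivariant bundle
\begin{equation*}
\mathcal O(2)\oplus\mathcal O(-1)\oplus\mathcal O(-1).
\end{equation*}
This bundle has degree zero, so it extends over the ball, and we obtain a cap $Y$. We have $W^+=H^0(\mathcal O(1))$, which is the standard representation of $\SU(2)$, and $W^-=H^1(\mathcal O(-2))^{\oplus2}$, which is trivial.

For a finite subgroup $\Gamma\subset\SU(2)$, the group $H^4(B\Gamma,\Z)$ is cyclic of order $|\Gamma|$, and it is generated by the second Chern class of the standard representation. By Theorem \ref{thm:index}, the obstruction is a generator. Thus no non-trivial finite group of rotations of the boundary lifts, in the above outer classes, to an action on $\A_Y$.
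\end{example}

\end{document}
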